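\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}{Example}[section]
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal{E}_\nu}
\newcommand{\Var}{\operatorname{Var}_\pi}
\newcommand{\Cov}{\operatorname{Cov}_\pi}

\begin{document}

\title[An averaging identity for birth and death chains]{An averaging identity for spectral computations on birth and death chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the schemes of Chen and Saloff-Coste converge exponentially to the spectral gap of a birth and death chain. The gap and the next iterate are weighted averages of the same numbers, and all the convergence statements follow from this. The proof also produces an explicit contraction factor, which is optimal for every stationary distribution. The scheme for higher eigenvalues is handled by Sturm's sign count.
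\end{abstract}

\maketitle

\section{Introduction}\label{s-intro}

Fix $n\ge2$ and let $G$ be the path on $V=\{1,\dots,n\}$, equipped with a positive probability $\pi$ on $V$ and a weight $\nu_i>0$ on each edge $\{i,i+1\}$. For functions $f,g$ on $V$, write $\nabla f(i)=f(i+1)-f(i)$ and
\[
 \E(f,g)=\sum_{i=1}^{n-1}\nu_i\nabla f(i)\nabla g(i),\qquad \Cov(f,g)=\pi(fg)-\pi(f)\pi(g).
\]
With $\Var(f)=\Cov(f,f)$, the spectral gap is
\[
 \gamma=\min\left\{\frac{\E(f,f)}{\Var(f)}\,\bigg|\,f\text{ is non-constant}\right\}.
\]
The terms $\nu_0\nabla f(0)$ and $\nu_n\nabla f(n)$ are always read as $0$. The form $\E$ corresponds to the self-adjoint operator $M$ on $L^2(\pi)$ given by
\[
 \pi(i)Mf(i)=\nu_{i-1}\nabla f(i-1)-\nu_i\nabla f(i).
\]
An eigenvector of $M$ is determined by its eigenvalue and its value at $1$. The eigenvalues are therefore simple, say $0=\lambda^G_0<\lambda^G_1<\dots<\lambda^G_{n-1}$, and $\lambda_1^G=\gamma$. An irreducible birth and death chain $K$ with stationary distribution $\pi$ fits this setting with $\nu_i=\pi(i)K(i,i+1)$ and $M=I-K$.

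In \cite{CS14}, Chen and Saloff-Coste compute $\gamma$ from a truncated eigenvalue equation. Given $a>0$ and a real $\lambda$, define $\phi_\lambda$ by $\phi_\lambda(1)=-a$ and
\begin{equation}\label{eq-rec}
 \nu_i\nabla\phi_\lambda(i)=\{\nu_{i-1}\nabla\phi_\lambda(i-1)-\lambda\pi(i)\phi_\lambda(i)\}^+,\quad\forall 1\le i<n,
\end{equation}
where $t^+=\max\{t,0\}$. For $\lambda>0$, this function is non-decreasing with $\phi_\lambda(1)<\phi_\lambda(2)$, so we may set
\[
 R(\lambda)=\E(\phi_\lambda,\phi_\lambda)/\Var(\phi_\lambda).
\]
Their first algorithm starts from any $\lambda_0>0$ and iterates
\begin{equation}\label{A1}\tag{A1}
 \psi_k=\phi_{\lambda_k},\qquad\lambda_{k+1}=R(\lambda_k),\qquad k=0,1,\dots.
\end{equation}
Our purpose is to give a simpler proof of their main results, \cite[Theorems 1.2--1.4]{CS14}, which are the next three theorems. Numbered references to \cite{CS14} are to the arXiv version.

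\begin{thm}[Convergence of the iteration]\label{t-main1}
Let $(\lambda_k,\psi_k)$ be generated by \eqref{A1}. For $n=2$, one has $\lambda_k=\gamma$ whenever $k\ge1$. For $n\ge3$, the following hold.
\begin{itemize}
\item[(1)] The choice $\lambda_0=\gamma$ gives $\lambda_k=\gamma$ for every $k\ge0$.
\item[(2)] Any other choice gives $\lambda_k>\lambda_{k+1}>\gamma$ for every $k\ge1$.
\item[(3)] The pair $(\lambda_k,\psi_k)$ converges to $(\gamma,\psi^*)$, where $\psi^*$ satisfies $\pi(\psi^*)=0$ and $\E(\psi^*,\psi^*)/\Var(\psi^*)=\gamma$.
\end{itemize}
\end{thm}

\begin{thm}[Explicit rate]\label{t-main2}
Let $n\ge3$ and
\[
 \sigma=1-\frac{\pi(1)\pi(n)}{(1-\pi(1))(1-\pi(n))}\in(0,1).
\]
For every choice of $(\lambda_0,a)$ in \eqref{A1},
\[
 0\le\lambda_k-\gamma\le\sigma^{k-1}(\lambda_1-\gamma)\le\sigma^{k-1}\lambda_1,\quad\forall k\ge1.
\]
\end{thm}

For $n=2$, these inequalities hold trivially with any $\sigma\in(0,1)$. The statement in \cite{CS14} asserts only that some $\sigma<1$ exists.

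The second algorithm is a bisection. It starts from $L_0<\gamma<U_0$ and, with $\lambda_k=(L_k+U_k)/2$ and $d_k=\pi(\phi_{\lambda_k})$, sets
\begin{equation}\label{A2}\tag{A2}
 (L_{k+1},U_{k+1})=\begin{cases}(L_k,\lambda_k)&\text{if }d_k>0,\\(\lambda_k,U_k)&\text{if }d_k<0,\\(\lambda_k,\lambda_k)&\text{if }d_k=0.\end{cases}
\end{equation}

\begin{thm}[Bisection]\label{t-main3}
The endpoints generated by \eqref{A2} satisfy
\[
 0\le\max\{U_k-\gamma,\gamma-L_k\}\le(U_0-L_0)2^{-k},\quad\forall k\ge0.
\]
\end{thm}

The only earlier proof of these theorems that we know is the original one. It starts from Miclo's result \cite{M09} that every minimizer for $\gamma$ is monotonic, upgrades this to strict monotonicity, and characterizes $\gamma$ by four equivalent conditions on $\phi_\lambda$. The sign of $\pi(\phi_\lambda)$ is then found by a connectedness argument and an auxiliary iteration. The rate comes from a separate lemma on iterated maps, discussed in Remark \ref{r-rate}.

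We replace these steps with one identity, Proposition \ref{p-avg}. It shows that $1-\gamma/\lambda$ and $1-R(\lambda)/\lambda$ are averages of the same numbers $r_1,\dots,r_{n-1}$. Each $r_i$ visibly has the sign of $\pi(\phi_\lambda)$, and the rate follows on comparing $r_1$ with $r_{n-1}$.

The ingredients have precedents. Enclosing a principal eigenvalue between the extreme values of a ratio goes back to Collatz \cite{C42}. For the spectral gap of a birth and death chain, the relevant ratios are those in M.-F. Chen's variational formulas; see \cite{C96} and \cite[Section 6]{C10}. The summed recursion \eqref{eq-flux}, up to the point of truncation, is equation (2.6) of \cite{CS14}, and the case $f=\phi_\lambda$ of our identity is a form of their equation (2.2). What we add is the observation that Chen's ratios are explicit for $\phi_\lambda$, even past the truncation, and that they control the whole iteration.

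Section \ref{s-gap} contains the proofs of Theorems \ref{t-main1}--\ref{t-main3}, which use none of the results just cited. Section \ref{s-other} is independent of it and proves the extension of Theorem \ref{t-main3} to all eigenvalues, \cite[Theorem 3.4]{CS14}. The method there is the classical one of Sturm sequences, applied to tridiagonal matrices by Givens \cite{G54} and Ortega \cite{O60}, and we claim no novelty for it.

\section{Approximation of the spectral gap}\label{s-gap}

We begin with two standard facts. If $g$ is a minimizer for $\gamma$, then the non-negative quadratic form $\E-\gamma\Cov$ vanishes at $g$, and hence
\begin{equation}\label{eq-EL}
 \E(g,f)=\gamma\Cov(g,f),\quad\forall f.
\end{equation}
Also, some minimizer is non-decreasing. Indeed, replacing the increments of $g$ by their absolute values preserves $\E(g,g)$ and does not decrease any term of $\Var(g)=\sum_{i<j}\pi(i)\pi(j)[g(j)-g(i)]^2$.

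Fix $\lambda>0$ and write $\psi=\phi_\lambda$ and $m=\pi(\psi)$. For $1\le i<n$, set
\[
 P_i=\sum_{j\le i}\pi(j),\qquad S_i=\sum_{j\le i}\pi(j)\psi(j),\qquad h_i=m-\frac{S_i}{P_i}.
\]
Here $S_i/P_i$ is the mean of $\psi$ on $\{1,\dots,i\}$. As $\psi$ is non-decreasing and $\psi(1)<\psi(2)$,
\begin{equation}\label{eq-h}
 h_1\ge\dots\ge h_{n-1}>0,\qquad\text{and}\quad h_1>h_2\ \text{ if }n\ge3.
\end{equation}

\begin{prop}\label{p-avg}
Let $r_i=\min\{1,m/h_i\}$. If $f$ is non-decreasing and non-constant, then $\Cov(\psi,f)>0$ and
\begin{equation}\label{eq-avg}
 1-\frac{\E(\psi,f)}{\lambda\Cov(\psi,f)}=\frac{\sum_{i<n}w_ir_i}{\sum_{i<n}w_i},\qquad w_i=P_ih_i\nabla f(i)\ge0.
\end{equation}
In particular, both $1-R(\lambda)/\lambda$ and $1-\gamma/\lambda$ are weighted averages of $r_1,\dots,r_{n-1}$.
\end{prop}

\begin{proof}
We first check by induction, starting from $S_0=0$, that
\begin{equation}\label{eq-flux}
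 \nu_i\nabla\psi(i)=\lambda(-S_i)^+,\quad\forall 0\le i<n.
\end{equation}
If $S_{i-1}\le0$, the step from $i-1$ to $i$ is just \eqref{eq-rec}. If $S_{i-1}>0$, then $\psi(i)>0$ by monotonicity, and both sides of \eqref{eq-flux} vanish.

Since $(-S_i)^+=P_i(h_i-m)^+=P_ih_i(1-r_i)$, we obtain
\[
 \E(\psi,f)=\lambda\sum_{i<n}w_i(1-r_i).
\]
Let $\mathbf 1_{>i}$ be the indicator of $\{i+1,\dots,n\}$. Then $f=f(1)+\sum_{i<n}\nabla f(i)\mathbf 1_{>i}$ and
\begin{equation}\label{eq-cov}
 \Cov(\psi,\mathbf 1_{>i})=\sum_{j>i}\pi(j)[\psi(j)-m]=mP_i-S_i=P_ih_i.
\end{equation}
Thus $\Cov(\psi,f)=\sum_{i<n}w_i>0$, which proves \eqref{eq-avg}. For the last assertion, take first $f=\psi$, and then take for $f$ a non-decreasing minimizer and use \eqref{eq-EL}.
\end{proof}

\begin{cor}\label{c-avg}
Let $\lambda>0$.
\begin{itemize}
\item[(1)] The numbers $\pi(\phi_\lambda)$, $\lambda-\gamma$ and $\lambda-R(\lambda)$ are all positive, all zero or all negative.
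\item[(2)] If $n\ge3$ and $\lambda\ne\gamma$, then $R(\lambda)>\gamma$.
\item[(3)] If $n\ge3$ and $\lambda\ge\gamma$, then $R(\lambda)-\gamma\le\sigma(\lambda-\gamma)$.
\end{itemize}
\end{cor}

\begin{proof}
Every $r_i$ has the sign of $m$, and so does every weighted average of them. This gives (1).

For (2), we have $R(\lambda)\ge\gamma$ by definition. If equality holds, then $\psi$ is a minimizer, and \eqref{eq-EL} and \eqref{eq-avg} with $f=\mathbf 1_{>i}$ give $r_i=1-\gamma/\lambda<1$ for all $i$. Hence $m/h_1=m/h_2$. By \eqref{eq-h}, $m=0$, and so $\lambda=\gamma$.

For (3), the cases $i=1$ and $i=n-1$ of \eqref{eq-cov} give
\[
 \pi(1)h_1\le(1-\pi(1))[\psi(n)-m],\qquad(1-\pi(n))h_{n-1}=\pi(n)[\psi(n)-m],
\]
so that $h_{n-1}\ge(1-\sigma)h_1$. As $m\ge0$ by (1), we have $r_1\le\dots\le r_{n-1}$ and $r_1\ge(1-\sigma)r_{n-1}$. Therefore
\[
 1-R(\lambda)/\lambda\ge r_1\ge(1-\sigma)r_{n-1}\ge(1-\sigma)(1-\gamma/\lambda),
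\]
which rearranges to (3).
\end{proof}

\begin{proof}[Proof of Theorems \ref{t-main1} and \ref{t-main2}]
When $n=2$, every non-constant function is a minimizer, so $R\equiv\gamma$. Let $n\ge3$. By Corollary \ref{c-avg}(1)--(2), we have $R(\gamma)=\gamma$, $R(\lambda)>\gamma$ for $\lambda\ne\gamma$, and $R(\lambda)<\lambda$ for $\lambda>\gamma$. This proves Theorem \ref{t-main1}(1)--(2). Since $\lambda_k\ge\gamma$ for $k\ge1$, iterating Corollary \ref{c-avg}(3) proves Theorem \ref{t-main2}. In particular $\lambda_k\to\gamma$, and $\psi_k\to\phi_\gamma$ because $\phi_\lambda$ is continuous in $\lambda$. The limit satisfies $\pi(\phi_\gamma)=0$ and $R(\gamma)=\gamma$ by Corollary \ref{c-avg}(1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main3}]
The sign of $d_k$ is that of $\lambda_k-\gamma$. This is Corollary \ref{c-avg}(1) if $\lambda_k>0$, while $\phi_{\lambda_k}\equiv-a$ if $\lambda_k\le0$. Each step thus keeps $\gamma$ in $[L_k,U_k]$ and at least halves the length of this interval.
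\end{proof}

The proofs are now complete. The following example and remark concern the rate.

\begin{ex}[Optimality of $\sigma$]
For no $n\ge3$ and no $\pi$ can the factor $\sigma$ in Corollary \ref{c-avg}(3) be replaced by a smaller constant independent of $\nu$. To see this, put $q=1-\pi(1)-\pi(n)$ and take
\[
 a=1,\quad\lambda=\frac1{\pi(1)}+\frac1q,\quad\nu_1=1,\quad\nu_{n-1}=\epsilon,\quad\nu_i=\frac1\epsilon\ \text{ for }1<i<n-1.
\]
Then $\psi(2)=\pi(1)/q$, so $S_i\ge-\pi(1)$ for all $i$ and $S_{n-1}\ge0$. By \eqref{eq-flux}, $\nabla\psi(n-1)=0$ and $\nabla\psi(i)=O(\epsilon)$ for $1<i<n-1$. As $\epsilon\to0$, it follows that
\[
 R(\lambda)\to\frac1{\pi(1)(1-\pi(1))}=\sigma\lambda.
\]
The test function $\mathbf 1_{>n-1}$ shows that $\gamma\to0$. Hence $(R(\lambda)-\gamma)/(\lambda-\gamma)\to\sigma$.
\end{ex}

\begin{rem}\label{r-rate}
In the arXiv version of \cite{CS14}, the rate is deduced from Lemma A.1. That lemma claims geometric convergence of the iterates of any continuous map $F$ on $[c,\infty)$ with $F(c)=c$ and $c\le F(x)<x$ for $x>c$. It needs a further hypothesis: the map $F(x)=2-1/x$ on $[1,\infty)$ has $F^k(2)=1+1/(k+1)$. Corollary \ref{c-avg}(3) supplies the missing estimate for $R$.
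\end{rem}

\section{Approximation of higher eigenvalues}\label{s-other}

Let $\xi_\lambda$ be defined as $\phi_\lambda$ was, with $a=1$ and without the positive part in \eqref{eq-rec}. Setting $T_j(\lambda)=\sum_{l\le j}\pi(l)\xi_\lambda(l)$ and summing the recursion, we get
\begin{equation}\label{eq-T}
 \nu_j\nabla\xi_\lambda(j)=-\lambda T_j(\lambda),\quad\forall 1\le j<n.
\end{equation}
If $T_j(\lambda)=0$ with $1<j<n$, then $\xi_\lambda(j)=\xi_\lambda(j+1)$. This common value is non-zero, since otherwise the recursion run backwards would give $\xi_\lambda(1)=0$. Consequently,
\begin{equation}\label{eq-sturm}
 T_j(\lambda)=0\quad\Longrightarrow\quad T_{j-1}(\lambda)T_{j+1}(\lambda)=-\pi(j)\pi(j+1)\xi_\lambda(j)^2<0.
\end{equation}

For $\lambda>0$, the \emph{type} of $\xi_\lambda$ is the number of maximal intervals on which it is strictly monotonic. By \eqref{eq-T} and \eqref{eq-sturm}, consecutive such intervals have opposite directions and are separated by at most one edge, so this agrees with \cite[Definition 3.1]{CS14}. It also follows that the type is one more than the number of sign changes in $T_1(\lambda),\dots,T_{n-1}(\lambda)$. Zeros are always deleted before sign changes are counted.

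\begin{prop}\label{p-type}
Let $\lambda>0$ and let $t$ be the type of $\xi_\lambda$. Then $\lambda^G_{t-1}<\lambda<\lambda^G_{t+1}$, where $\lambda^G_n:=\infty$, and $\lambda-\lambda^G_t$ has the sign of $s=(-1)^{t-1}\pi(\xi_\lambda)$.
\end{prop}

\begin{proof}
The solutions of the first $n-1$ rows of $Mf=\lambda f$ are the multiples of $\xi_\lambda$, and by \eqref{eq-T} the last row for $\xi_\lambda$ reads $\lambda T_n(\lambda)=0$. So the positive zeros of $T_n$ are $\lambda^G_1,\dots,\lambda^G_{n-1}$.

For $x\ge0$, let $N(x)$ be the number of sign changes in $T_1(x),\dots,T_n(x)$. As $\xi_0\equiv-1$, we have $N(0)=0$. By \eqref{eq-T} and induction, $T_j$ is a polynomial of degree $j-1$ whose leading coefficient has sign $(-1)^j$. Hence $N(x)=n-1$ for large $x$.

By \eqref{eq-sturm} and $T_1\equiv-\pi(1)$, the function $N$ is locally constant off the zeros of $T_n$. At a zero $\mu$ of $T_n$, the same facts show that $T_{n-1}(\mu)\ne0$ and that $T_1,\dots,T_{n-1}$ has exactly $N(\mu)$ sign changes near $\mu$. Near $\mu$, then, $N$ takes only the values $N(\mu)$ and $N(\mu)+1$. To climb from $0$ to $n-1$, it must rise by one immediately after each of the $n-1$ zeros. Thus
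\[
 N(x)=\#\{j\ge1:\lambda^G_j<x\}.
\]

The last non-zero term of $T_1(\lambda),\dots,T_{n-1}(\lambda)$ has sign $(-1)^t$, and $T_n(\lambda)=\pi(\xi_\lambda)$. So $N(\lambda)=t$ if $s>0$ and $N(\lambda)=t-1$ if $s\le0$. Since $\lambda$ is an eigenvalue exactly when $s=0$, the proposition follows.
\end{proof}

Fix $1\le i<n$. Algorithm (D$i$) of \cite{CS14} starts from $0<L_0<\lambda^G_i<U_0$ and applies the update \eqref{A2} with $\lambda_k=(L_k+U_k)/2$ and
\[
 d_k=\begin{cases}t-i&\text{if $\xi_{\lambda_k}$ has type }t\ne i,\\(-1)^{i-1}\pi(\xi_{\lambda_k})&\text{if $\xi_{\lambda_k}$ has type }i.\end{cases}
\]
(The stopping case is misprinted there with $\pi(\xi_{\lambda_k})>0$ in place of $\pi(\xi_{\lambda_k})=0$.)

\begin{thm}\label{t-Di}
The endpoints generated by \textnormal{(D$i$)} satisfy
\[
 0\le\max\{U_k-\lambda^G_i,\lambda^G_i-L_k\}\le(U_0-L_0)2^{-k},\quad\forall k\ge0.
\]
\end{thm}

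\begin{proof}
By Proposition \ref{p-type}, $d_k$ has the sign of $\lambda_k-\lambda^G_i$. Each step therefore keeps $\lambda^G_i$ in $[L_k,U_k]$ and at least halves the length of this interval.
\end{proof}

\begin{rem}
One step costs $O(n)$ arithmetic operations. Shrinking the initial intervals for all eigenvalues by the factor $2^{-k}$ thus costs $O(kn^2)$ operations.
\end{rem}

\end{document}
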